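# Prescribing string forms: a sharp h-principle for the caloron correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murray and Vozzo proved that the string forms of an $\Omega G$-bundle are cohomologous to the transgression forms of $G$, pulled back by the Higgs field holonomy. We prove that in degrees at least three this is the only constraint. With the group, bundle and Higgs field fixed, the string forms of all invariant polynomials can be prescribed simultaneously in their classes, and the space of solutions is contractible. We also determine the closure of this space in every Hölder topology $C^\gamma$, $0<\gamma<1$. The forms of degree $2k-1$ are rigid for $\gamma>1-1/k$ and completely flexible for $\gamma\le 1-1/k$. If the Higgs field may vary, the results hold for every Lie group and for closed oriented fibres of any positive dimension. As an application we find the optimal rank needed to represent odd differential $K$-theory by loop group bundles.

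## 1. Introduction

Let $G$ be a compact connected Lie group, and let $I^k$ be the space of invariant symmetric $k$-linear forms on $\mathfrak g$. Let $P\to M$ be an $\Omega G$-bundle with connection $A$, curvature $F$ and Higgs field $\Phi$. As in [HMSV], Higgs fields take values in the free loop algebra $L\mathfrak g$. The *string form* of $f\in I^k$ is
$$s_f(A,\Phi)=k\int_{S^1}f(\nabla\Phi,F,\dots,F)\,d\theta\in\Omega^{2k-1}(M).$$
It is the integral over $S^1$ of the Chern–Weil form of the caloron transform $\tilde A$, a connection on a $G$-bundle $\tilde P\to M\times S^1$. Write $\mathrm{hol}_\Phi:M\to G$ for the Higgs field holonomy, $\Theta$ for the Maurer–Cartan form, and
$$\tau(f)=\Big(-\frac12\Big)^{k-1}\frac{k!\,(k-1)!}{(2k-1)!}\,f(\Theta,[\Theta,\Theta],\dots,[\Theta,\Theta]).$$

### Known results

The main theorem of Murray and Vozzo [MV], building on [MS], says that
$$s_f(A,\Phi)-\mathrm{hol}_\Phi^*\tau(f)\quad\text{is exact.}\tag{1}$$
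Vozzo [V] extended it to free loop groups. Hekmati, Murray and Vozzo [HMV] extended the correspondence and the classes to gauge groups and to general fibrations. Becker [B] refined transgression to differential cohomology. These results do not determine which forms occur.

The closest realisation results I know are stable ones. Simons and Sullivan [SS, Proposition 2.6] realise Chern–Simons forms of the Chern character after adding trivial bundles. Schlegel [S] and Hekmati, Murray, Schlegel and Vozzo [HMSV] transferred this to loop groups. They introduced *string potentials* and modelled odd differential $K$-theory by stable classes of loop group bundles. These results concern the Chern character, and they let the rank grow. For finite-dimensional bundles, Datta [D1, D2] studied the realisation of a single Pontrjagin form, in top degree or for large rank.

### New results

Spaces of connections carry the topology of $C^\infty$ convergence on compact sets. The $C^\gamma$ distance between two connections on $P$ is the Hölder norm, on $M\times S^1$, of the difference of their caloron transforms.

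**Theorem A.** *Fix an $\Omega G$-bundle $P\to M$ and a Higgs field $\Phi$. Given linear maps $\sigma_k:I^k\to\Omega^{2k-1}(M)$ for $k\ge1$, let $\mathcal A^\sigma$ be the space of connections $A$ on $P$ with $s_f(A,\Phi)=\sigma_k(f)$ for all $k$ and all $f\in I^k$.*

1. *$\mathcal A^\sigma$ is nonempty if and only if $\sigma_k(f)-\mathrm{hol}_\Phi^*\tau(f)$ is zero for $k=1$ and exact for $k\ge2$, for every $f\in I^k$.*
2. *If $\mathcal A^\sigma$ is nonempty, it is contractible.*
3. *If $\mathcal A^\sigma$ is nonempty, $M$ is compact and $0<\gamma<1$, then the $C^\gamma$-closure of $\mathcal A^\sigma$ among smooth connections is*
$$\Big\{A:\ s_f(A,\Phi)=\sigma_k(f)\ \text{ for all } f\in I^k \text{ with } k<\tfrac1{1-\gamma}\Big\}.$$

The necessity in part 1 is the Murray–Vozzo theorem (1), with an elementary refinement for $k=1$. To my knowledge the sufficiency, part 2 and part 3 are new, already for the classical string 3-form.

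For example, let $G=SU(2)$ and let $f$ be the quadratic generator. Then $s_f$ can be any form in its class while $s_{f^2},s_{f^3},\dots$ are arbitrary exact forms of degrees $7,11,\dots$. On compact $M$, the connections achieving this are $C^{1/2}$-dense. If $\dim M\ge3$, they are not $C^\gamma$-dense for any $\gamma>1/2$.

Theorem A follows from Theorem B below. That theorem prescribes the finer string potentials, works in families, and covers the settings of [V] and [HMV]. Applications are given in Section 7.

### Method

We first make a connection flat on many small cubes without changing its string potentials. This step is analogous to the invariance of holonomy under thin homotopy. We then insert explicit abelian connections into the cubes. Identity (6) below is a compactly supported version of a computation in [SS]. Disjoint supports in the fibre replace the direct sums used there, and reflections of the fibre replace stable inverses.

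The exponent $1-1/k$ is that of the distributional Jacobian. The rigidity estimate is known in that setting [BN, Z], and the use of lacunary sums at the critical exponent comes from [BN]. All estimates we need are proved here.

## 2. The general theorem

Manifolds are smooth, second countable and without boundary. Let $G$ now be any Lie group and let $m=\dim M$. Let $\pi:Y\to M$ be an oriented fibre bundle with closed fibres of dimension $r\ge1$, and let $Q\to Y$ be a principal $G$-bundle. In the fibre integral $\pi_*$ the fibre differentials are placed last, so that $d\pi_*=\pi_*d$.

For connections $A,B$ on $Q$ and $f\in I^k$ put
$$cs_f(A,B)=k\int_0^1 f\big(B-A,\,F_{A+u(B-A)}^{\,k-1}\big)\,du,$$
$$s_k(A)(f)=\pi_*f(F_A^k),\qquad c_k(A,B)(f)=\pi_*cs_f(A,B).$$
Here powers denote repeated arguments. The form $c_k(A,B)$ lies in
$$W_k=\Omega^{2k-1-r}(M)\otimes(I^k)^*.$$
This space is zero unless $k$ belongs to the finite set $D=\{k\ge1:0\le 2k-1-r\le m\}$.

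Let $W_{\ge q}=\bigoplus_{k\ge q}W_k$, and let $V_{\ge q}$ be its quotient by the exact forms. Write $s=(s_k)$ and $c=(c_k)$. The *string potential* is the class $S(A,B)=[c(A,B)]\in V_{\ge1}$. The Chern–Simons transgression formula gives
$$s(B)-s(A)=d\,c(A,B).\tag{2}$$

Fix a connection $A_0$. Fix also a properly embedded submanifold $Y_0\subset Y$, possibly empty, which contains no whole fibre. We treat two affine spaces of connections together.

* **Case I.** $\mathcal A$ consists of the connections with the same pullback to $Y_0$ as $A_0$. Put $q_0=1$.
* **Case II (fixed Higgs field).** Here $r=1$, and $\mathcal A$ consists of the connections with the same pullback as $A_0$ to $Y_0$ and to every fibre. Put $q_0=2$.

In Case II we have $c_1(A,B)(f)=\pi_*f(B-A)=0$. So in both cases there is a map
$$\mathcal S=S(A_0,\cdot):\mathcal A\to V_{\ge q_0}.$$
Put $\mathcal A^\sigma=\{A\in\mathcal A:s(A)=\sigma\}$. When $M$ is compact, define Hölder norms $\|\cdot\|_\gamma$ on $\Omega^1(Y;\mathrm{ad}\,Q)$ using a finite trivialising atlas.

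**Theorem B.** *In both cases the following hold.*

1. *$\mathcal S$ is surjective, and the preimage of every nonempty convex set is contractible. In particular, $\mathcal A^\sigma$ is nonempty if and only if $\sigma-s(A_0)\in dW_{\ge q_0}$, and it is then contractible.*

2. *Let $q\ge q_0$. Let $A_z\in\mathcal A$ and $\eta_z\in W_{\ge q}$ be smooth families parametrised by a compact manifold $Z$, possibly with boundary. Suppose $\eta_z$ is exact for all $z$ near a closed set $Z_0\subset Z$. Then there is a smooth family $A_z'\in\mathcal A$ with*
$$S(A_z,A'_z)=[\eta_z]\ \text{ for all } z,\qquad A_z'=A_z\ \text{ for } z\in Z_0.$$
*If $M$ is compact and $q\ge2$, then $\sup_z\|A_z'-A_z\|_{1-1/q}$ can be made arbitrarily small.*

3. *Let $M$ be compact and $0<\gamma<1$. For $v\in V_{\ge q_0}$, the $C^\gamma$-closure of $\mathcal S^{-1}(v)$ in $\mathcal A$ is*
$$\{A:\mathcal S_k(A)=v_k\text{ for all }k<1/(1-\gamma)\}.$$
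*The $C^\gamma$-closure of a nonempty $\mathcal A^\sigma$ is $\{A:s_k(A)=\sigma_k\text{ for all }k<1/(1-\gamma)\}$.*

Taking $Y=M\times S^1$ with $Y_0=M\times\{0\}$ or $Y_0=\emptyset$ gives based or free loop groups. Taking $Y=M\times X$ gives the gauge group bundles of [HMV].

The restrictions on $r$ cannot be dropped. For $r=0$ the forms satisfy $f^2(F)=f(F)^2$, so they are not independent. For $r\ge2$ one cannot fix the Higgs field and still prescribe all $s_k$ with $k\ge2$. Indeed, on the trivial bundle over $M\times X$, a connection $A$ with no $X$-component has $s_r(A)(f)=\int_Xf((d_XA)^r)=0$ by Stokes' theorem.

## 3. Three lemmas

The first lemma is standard, but we need control of supports.

**Lemma 1.** *Let $K$ be a closed subset of the base of a $G$-bundle, and let $f\in I^k$.*

*(a) If a smooth path of connections $A_t$ is independent of $t$ outside $K$, then*
$$cs_f(A_0,A_1)-k\int_0^1f(\dot A_t,F_{A_t}^{k-1})\,dt$$
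*has a primitive supported in $K$.*

*(b) If $B=C$ outside $K$, then $cs_f(A,C)-cs_f(A,B)-cs_f(B,C)$ has a primitive supported in $K$.*

*Proof.* For a two-parameter family of connections we have $\partial_uF=d_A\partial_uA$, and similarly for $t$. With the Bianchi identity and the invariance of $f$, this gives
$$\partial_u f(\partial_tA,F^{k-1})-\partial_t f(\partial_uA,F^{k-1})=(k-1)\,d f(\partial_uA,\partial_tA,F^{k-2}).$$
Integrate over $[0,1]^2$. For (a) use the family $(1-u)A_t+u((1-t)A_0+tA_1)$. For (b) use $(1-t)A+t((1-u)B+uC)$. In both cases the $u$-derivative vanishes outside $K$. ∎

In particular, $S(A,C)=S(A,B)+S(B,C)$.

Until Proposition 6 we work with the projection $\pi:\mathbb R^m_x\times\mathbb R^r_y\to\mathbb R^m$ and the trivial bundle. Connections are then $\mathfrak g$-valued 1-forms, and $c(A,B)$ is defined whenever $B-A$ has compact support. We use the following notation.

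* The sign $\equiv$ means equality up to $d$ of a compactly supported form.
* $\square_\ell=[-\ell,\ell]^{m+r}$.
* $\kappa_\ell$ is a fixed smooth function with values in $[0,1]$, equal to $1$ near $\square_\ell$ and supported in the interior of $\square_{\ell+1}$.
* $\mathcal W_k$ is the space of $(I^k)^*$-valued $(2k-1-r)$-forms on $\mathbb R^m$ supported in $[-1,1]^m$, and $\mathcal W_{\ge q}=\bigoplus_{k\ge q}\mathcal W_k$.

Sums over $k$ are restricted to $k\in D$.

**Lemma 2 (thin deformations).** *Let $K$ be a compact subset of an open set $U\subset\mathbb R^{m+r}$. Let $A_t$ be a smooth path of connections, independent of $t$ outside $K$. Suppose that on $U$ we have $A_t=\psi_t^*B$, where $B$ is a connection on $\mathbb R^m\times\mathbb R^l$ with $l\le r$, and*
$$\psi_t(x,y)=(x,\phi_t(x,y))$$
*is a smooth family of maps independent of $t$ outside $K$. Then $c(A_0,A_1)\equiv0$.*

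*Proof.* Put $v=\partial_t\psi_t$. Cartan's formula gives $\dot A_t=\psi_t^*(\iota_vF_B)+d_{A_t}(B(v))$. Hence
$$k\,f(\dot A_t,F_{A_t}^{k-1})=\psi_t^*\big(\iota_vf(F_B^k)\big)+k\,d f\big(B(v),F_{A_t}^{k-1}\big).$$
The last term is the differential of a form supported in $K$.

The $r+1$ vectors $v,\partial_{y_1}\psi_t,\dots,\partial_{y_r}\psi_t$ lie in $0\times\mathbb R^l$, so they are linearly dependent. The first term on the right therefore vanishes when contracted with $\partial_{y_1},\dots,\partial_{y_r}$, and its fibre integral is zero. Now apply Lemma 1(a). ∎

**Lemma 3 (the model).** *For $k\in D$ there are $\mathfrak g$-valued 1-forms $b_k$ and linear maps $L_k:\mathcal W_k\to\Omega^1(\mathbb R^{m+r};\mathfrak g)$ with the following properties.*

*(a) The forms $b_k$ and $L_k\zeta$ are supported in $\square_2$. The form $L_k\zeta$ is a finite sum of fixed smooth 1-forms multiplied by coefficient functions of $\zeta$.*

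*(b) If $r=1$ and $k\ge2$, then $b_k$ and $L_k\zeta$ have no $dy$-component.*

*(c) For all $q\ge1$, $e\in\mathbb R$ and $\zeta\in\mathcal W_{\ge q}$,*
$$c\Big(0,\sum_{k\ge q}(e\,b_k+L_k\zeta_k)\Big)\equiv\sum_{k\ge q}e^{k-1}\zeta_k.\tag{3}$$

*Proof.* **Step 1: separating the polynomials.** Regard $\mathcal I=\bigoplus_{j\in D}I^j$ as a finite-dimensional space of polynomial functions on $\mathfrak g$ with no constant term. Let $\mathrm{ev}:\mathfrak g\to\mathcal I^*$ be evaluation. We claim that its image generates $\mathcal I^*$ as an additive group.

The images of the derivatives of $\mathrm{ev}$ span $\mathcal I^*$, because a polynomial annihilated by all of them is constant, hence zero. So for some $n$ the map $(\xi_1,\dots,\xi_n)\mapsto\sum\mathrm{ev}(\xi_i)$ is a submersion at some point. The generated subgroup thus has nonempty interior, and so it is all of $\mathcal I^*$.

Choose a basis $\ell_{ki}$ of each $(I^k)^*$, extended by zero on the other summands of $\mathcal I$. By the claim there are finite expressions
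$$\ell_{ki}=\sum_\nu o_{ki\nu}\,\mathrm{ev}(\xi_{ki\nu}),\qquad o_{ki\nu}\in\{\pm1\}.\tag{4}$$

**Step 2: scalar forms.** Let $\alpha$ be a real 1-form and $\xi\in\mathfrak g$. The connection $u\xi\alpha$ has curvature $u\xi\,d\alpha$, so
$$cs_f(0,\xi\alpha)=f(\xi,\dots,\xi)\,\alpha\wedge(d\alpha)^{j-1}\qquad(f\in I^j).\tag{5}$$

Fix $k\in D$, an increasing multi-index $J$ of length $2k-1-r$, and a function $h(x)$ supported in $[-1,1]^m$. List the coordinates $x_J,y_1,\dots,y_r$ in some order as $z_1,\dots,z_{2k-1}$. If $r=1$ and $k\ge2$, choose the order so that $z_2=y$. For $\varphi\in C_c^\infty((-1,1)^r)$ put
$$u_0=h(x)\varphi(y),\qquad u_i=e\,\kappa_1z_{2i}\quad(1\le i<k),\qquad v_i=z_{2i+1}\quad(0\le i<k),$$
and set $\alpha=\alpha_{k,J}(h,e)=\sum_{i=0}^{k-1}u_i\,dv_i$. Then
$$\alpha\wedge(d\alpha)^{k-1}=(k-1)!\sum_i u_i\,dv_i\wedge\prod_{j\ne i}du_j\wedge dv_j.$$
For $i\neq0$ we have
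$$d(u_0u_i\,dv_0\wedge dv_i)=u_i\,dv_i\wedge du_0\wedge dv_0-u_0\,dv_0\wedge du_i\wedge dv_i.$$
So all $k$ summands are equivalent to the one with $i=0$. Since $\kappa_1=1$ near the support of $u_0$,
$$\alpha\wedge(d\alpha)^{k-1}\equiv k!\,e^{k-1}h\varphi\,dz_1\wedge\dots\wedge dz_{2k-1}.\tag{6}$$
Choose $\varphi$, depending only on $k$ and $J$, with $\int\varphi=\pm1/k!$. With the appropriate sign we obtain
$$\pi_*\big(\alpha\wedge(d\alpha)^{k-1}\big)\equiv e^{k-1}h\,dx_J.\tag{7}$$

**Step 3: superposition.** Write $\zeta_k=\sum_{i,J}h_{kiJ}\,dx_J\otimes\ell_{ki}$. Choose pairwise disjoint closed cubes in $[-2,2]^r$, one for each tuple $(k,i,J,\nu)$. Let $\vartheta_{kiJ\nu}$ be an affine bijection of $\mathbb R^r$ which maps that cube onto $[-2,2]^r$ and has orientation sign $o_{ki\nu}$.

The form $\alpha_{k,J}(h,e)$ is linear in the pair $(h,e)$. We may therefore define $b_k$ and $L_k$ by
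$$e\,b_k+L_k\zeta_k=\sum_{i,J,\nu}\xi_{ki\nu}\,(\mathrm{id}\times\vartheta_{kiJ\nu})^*\alpha_{k,J}(h_{kiJ},e).$$
Properties (a) and (b) hold by construction.

All the summands have disjoint supports, so their Chern–Simons forms add. Let $f\in I^j$ with $j\in D$. By (4) and (5), the summands with given $(k,i,J)$ together contribute
$$\ell_{ki}(f)\;\pi_*\big(\alpha\wedge(d\alpha)^{j-1}\big),\qquad\alpha=\alpha_{k,J}(h_{kiJ},e).$$
This vanishes for $j\ne k$. For $j=k$ it is computed by (7). Summing gives (3). ∎

## 4. Deforming a connection

Fix smooth functions $\lambda_1,\dots,\lambda_4:[0,1]\to[0,1]$, with $\lambda_i(t)=0$ for $t\le(i-1)/4$ and $\lambda_i(t)=1$ for $t\ge i/4$. Put $\lambda=\lambda_4$. Fix $q\ge q_0$.

Let $\mathcal B$ be the space of connections on $\mathbb R^{m+r}$ in Case I, and the space of those with no $dy$-component in Case II. A *local deformation* is a continuous map
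$$T:\mathcal B\times\mathcal W_{\ge q}\times[0,1]\to\mathcal B$$
which takes smooth families to smooth families and satisfies:

* $T(A,\eta,0)=A$;
* $T(A,\eta,t)-A$ is supported in a compact set independent of $(A,\eta,t)$;
* $c(A,T(A,\eta,t))\equiv\lambda(t)\eta$.

**Lemma 4.** *There is a compact cube $E\subset\mathbb R^{m+r}$ with the following property. For every $\delta=1/n$ with $n\ge1$ an integer, and every $\mu\ge\delta$, there is a local deformation $T_{\delta,\mu}$ such that $a=T_{\delta,\mu}(A,\eta,t)-A$ is supported in $E$. If $\|A\|_{C^1(E)}\le R$ and $R\delta\le1$, then*
$$\|a\|_{C^0}+\delta\|\nabla a\|_{C^0}\le C_R\,\delta+C\big(\mu+(\delta/\mu)^{q-1}\|\eta\|_{C^1}\big).\tag{8}$$
*Here $C$ depends only on $G$, $m$, $r$ and the fixed choices above, and $C_R$ depends in addition only on $R$.*

*Proof.* **Disjoint cubes.** Number the residue classes of $\mathbb Z^m$ modulo $10$ by a map $\mathrm{col}:\mathbb Z^m\to\{0,\dots,10^m-1\}$. For $\mathbf i\in\{-n,\dots,n\}^m$ and $\mathbf j\in\{0,\dots,n-1\}^r$ put
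$$w_{\mathbf i\mathbf j}=\big(\delta\mathbf i,\ 10\delta\mathbf j+(20\,\mathrm{col}(\mathbf i),0,\dots,0)\big).$$
Two of these points with the same colour differ by a nonzero element of $10\delta\mathbb Z^{m+r}$. Two with different colours differ by at least $10$ in the coordinate $y_1$. So the cubes $w_{\mathbf i\mathbf j}+\square_{5\delta}$ have disjoint interiors. They lie in a cube $E$ independent of $n$.

Fix $\rho\in C_c^\infty((-1,1)^m)$ with $\sum_{\mathbf i\in\mathbb Z^m}\rho(x-\mathbf i)=1$. Put
$$\Lambda_{\mathbf i}(x)=x/\delta-\mathbf i,\qquad\eta_{\mathbf i}=(\rho\circ\Lambda_{\mathbf i})\,\eta.$$
Then $\eta=\sum\eta_{\mathbf i}$, where $\mathbf i$ runs over $\{-n,\dots,n\}^m$. Set
$$e=\delta\mu,\qquad\zeta_{\mathbf i,k}=e^{1-k}\delta^r(\Lambda_{\mathbf i}^{-1})^*\eta_{\mathbf i,k}\in\mathcal W_k.$$

**The deformation in one cube.** Fix a centre $w_0=(x_0,y_0)=w_{\mathbf i\mathbf j}$. Put
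$$\Lambda(w)=(w-w_0)/\delta,\qquad\kappa'=\kappa_4\circ\Lambda,\qquad\kappa''=\kappa_3\circ\Lambda.$$
Let $A_{w_0}:\mathbb R^{m+r}\to\mathfrak g$ be the value of $A$ at $w_0$, and change gauge by
$$g(w)=\exp\big(-A_{w_0}(w-w_0)\big),\qquad\bar A=\mathrm{Ad}_{g^{-1}}A+g^{-1}dg.$$
Then $\bar A$ vanishes at $w_0$. For $u\in[0,1]$ let
$$\psi_u(x,y)=\big(x,\ y-u\,\kappa'(x,y)(y-y_0)\big).$$
This maps the cube $w_0+\square_{5\delta}$ into itself. Define
$$\bar A_t=\big(1-\lambda_2(t)\kappa''\big)\,\psi_{\lambda_1(t)}^*\bar A+\Lambda^*\sum_{k\ge q}\big(\lambda_3(t)\,e\,b_k+\lambda_4(t)\,L_k\zeta_{\mathbf i,k}\big).\tag{9}$$
The difference $\bar A_t-\bar A$ is supported in the interior of the cube, and it vanishes for $t=0$. Put
$$T_{\delta,\mu}(A,\eta,t)=A+\sum_{\text{cubes}}\mathrm{Ad}_g(\bar A_t-\bar A).$$
This formula is continuous in $(A,\eta,t)$ and preserves smooth families.

In Case II the function $g$ is independent of $y$, so $\bar A$ has no $dy$-component. Neither has $\psi_u^*\bar A$, because $\psi_u$ preserves $x$. By Lemma 3(b), $T_{\delta,\mu}$ takes values in $\mathcal B$.

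**The potential.** The cubes have disjoint interiors, and $cs_f$ is unchanged when the same gauge transformation is applied to both arguments. It therefore suffices to compute $c(\bar A,\bar A_t)$ for each cube and add.

For $0\le t\le\frac14$, Lemma 2 applies with $l=r$.

For $\frac14\le t\le\frac12$, the change takes place in the interior of $w_0+\square_{4\delta}$. There $\psi_1(x,y)=(x,y_0)$, so $\psi_1^*\bar A$ is the pullback of a 1-form $B$ on $\mathbb R^m$. On this set $\bar A_t$ is the pullback of the 1-form $uB$ on $\mathbb R^m\times\mathbb R_u$ by
$$(x,y)\mapsto\big(x,\ 1-\lambda_2(t)\kappa''(x,y)\big).$$
Lemma 2 applies with $l=1\le r$. With Lemma 1(b), we get $c(\bar A,\bar A_t)\equiv0$ for all $t\le\frac12$.

For $t\ge\frac12$, the first term of (9) is independent of $t$ and vanishes on $w_0+\square_{3\delta}$. The second term is supported in $w_0+\square_{2\delta}$. Since $\pi_*\Lambda^*=\Lambda_{\mathbf i}^*\pi_*$, Lemmas 1(b) and 3(c) give
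$$c(\bar A,\bar A_t)\equiv\sum_{k\ge q}(\lambda_3(t)e)^{k-1}\lambda_4(t)\,\Lambda_{\mathbf i}^*\zeta_{\mathbf i,k}=\lambda(t)\,\delta^r\eta_{\mathbf i}.$$
The last equality holds because $\lambda_3=1$ wherever $\lambda_4\ne0$.

There are $\delta^{-r}$ values of $\mathbf j$ for each $\mathbf i$. Summing over all cubes gives $\lambda(t)\eta$, as required.

**The estimate.** As $R\delta\le1$, on each cube we have
$$|\mathrm{Ad}_g|+\delta|\nabla\mathrm{Ad}_g|\le C,\qquad|\nabla\bar A|\le C_R,\qquad|\bar A|\le C_R\delta.$$
The last bound uses $\bar A_{w_0}=0$. Also $|\nabla\psi_u|\le C$, $|\nabla^2\psi_u|\le C/\delta$ and $|\nabla\kappa''|\le C/\delta$. So on the cube, both $\bar A$ and the first term of (9) are bounded by $C_R\delta$ in the norm on the left of (8).

The form $\eta_k$ has degree $2k-1-r$, so
$$\|\zeta_{\mathbf i,k}\|_{C^1}\le C\,e^{1-k}\delta^{2k-1}\|\eta\|_{C^1}=C\,\delta\,(\delta/\mu)^{k-1}\|\eta\|_{C^1}.$$
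Every 1-form $\omega$ satisfies
$$\|\Lambda^*\omega\|_{C^0}+\delta\|\nabla\Lambda^*\omega\|_{C^0}\le C\delta^{-1}\|\omega\|_{C^1}.$$
By Lemma 3(a) and $\delta/\mu\le1$, the second term of (9) is therefore bounded by $C(\mu+(\delta/\mu)^{q-1}\|\eta\|_{C^1})$. The contributions of different cubes have disjoint supports, so (8) follows. ∎

We reach the critical exponent by using many separated scales.

**Lemma 5.** *Let $q\ge2$ and $\gamma=1-1/q$. For every compact $\mathcal K\subset\mathcal B\times\mathcal W_{\ge q}$ and every $\varepsilon>0$, there is a local deformation $T$ such that $T(A,\eta,t)-A$ is always supported in $E$, and*
$$\|T(A,\eta,t)-A\|_\gamma<\varepsilon\quad\text{on }\mathcal K\times[0,1].$$

*Proof.* Let $N$ be a positive integer. Put $A^{(0)}=A$ and
$$A^{(j)}=T_{\delta_j,\mu_j}\big(A^{(j-1)},\eta/N,t\big),\qquad\mu_j=N^{-1/q}\delta_j^\gamma,\qquad1\le j\le N.$$
By Lemma 1(b), $T(A,\eta,t)=A^{(N)}$ is a local deformation.

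We choose the $\delta_j$ successively, starting from $\delta_0=1$. As $(A,\eta,t)$ ranges over $\mathcal K\times[0,1]$, the connections $A^{(j-1)}$ form a compact set. They are therefore bounded in $C^1(E)$ by some $R$. Since $\gamma<1$, we can take $\delta_j$ to be the reciprocal of an integer, so small that
$$\delta_j\le\delta_{j-1}/2,\qquad R\delta_j\le1,\qquad\max(1,C_R)\,\delta_j\le\mu_j.$$

By the definition of $\mu_j$ we have $(\delta_j/\mu_j)^{q-1}/N=\mu_j$. So (8) shows that $a_j=A^{(j)}-A^{(j-1)}$ satisfies
$$\|a_j\|_{C^0}+\delta_j\|\nabla a_j\|_{C^0}\le C'N^{-1/q}\delta_j^\gamma,$$
where $C'=1+C+C\sup_{\mathcal K}\|\eta\|_{C^1}$ is independent of $j$ and $N$.

Let $a=\sum_ja_j$. For two points $w,w'$ at distance $h$,
$$|a(w)-a(w')|\le C'N^{-1/q}\Big(\sum_{\delta_j\le h}2\delta_j^\gamma+\sum_{\delta_j>h}h\,\delta_j^{\gamma-1}\Big)\le C''N^{-1/q}h^\gamma.$$
Both sums are dominated by geometric series, so $C''$ is independent of $N$. Likewise $\|a\|_{C^0}\le C''N^{-1/q}$. Take $N$ large. ∎

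We now return to the global setting of Section 2.

**Proposition 6.** *For $q\ge q_0$ there is a continuous map $T:\mathcal A\times W_{\ge q}\times[0,1]\to\mathcal A$, taking smooth families to smooth families, with*
$$T(A,\eta,0)=A,\qquad S\big(A,T(A,\eta,t)\big)=\lambda(t)[\eta].$$
*Suppose $M$ is compact and $q\ge2$. Given a compact set $\mathcal K\subset\mathcal A\times W_{\ge q}$ and $\varepsilon>0$, one can arrange that $\|T(A,\eta,t)-A\|_{1-1/q}<\varepsilon$ on $\mathcal K\times[0,1]$.*

*Proof.* The map $Y\setminus Y_0\to M$ is a surjective submersion. We can therefore choose:

* a locally finite sequence of charts $U_i\cong\mathbb R^m$ whose cubes $(-1,1)^m$ cover $M$;
* open sets $\tilde U_i\cong U_i\times\mathbb R^r$ in $Y\setminus Y_0$, on which $\pi$ is the projection and the fibre orientation is standard.

Let $\rho_i$ be a partition of unity subordinate to these cubes. Trivialise $Q$ over each $\tilde U_i$. In Case II use a trivialisation that is $A_0$-parallel in the $y$-direction, so that no element of $\mathcal A$ has a $dy$-component.

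A local deformation $T_i$ in the $i$-th chart acts on $\mathcal A$, by extending the perturbation by zero. Put
$$A^{(0)}=A,\qquad A^{(i)}=T_i(A^{(i-1)},\rho_i\eta,t).$$
Over each compact subset of $M$ this sequence is constant from some index on, and the index is independent of $(A,\eta,t)$. Its limit $T(A,\eta,t)$ is thus continuous in $(A,\eta,t)$ and preserves smooth families.

By Lemma 1(b),
$$c(A,A^{(i)})-c(A,A^{(i-1)})=\lambda(t)\rho_i\eta+d\beta_i,$$
with $\beta_i$ compactly supported in $U_i$. The sum over $i$ is locally finite, and it gives $c(A,T(A,\eta,t))=\lambda(t)\eta+d\sum_i\beta_i$.

If $M$ is compact there are finitely many charts. Choose the $T_i$ successively by Lemma 5, applied to the compact set of pairs $(A^{(i-1)},\rho_i\eta)$ arising from $\mathcal K\times[0,1]$. On forms supported in $E$ the Euclidean and global Hölder norms are equivalent. So the $i$-th step can be made smaller than $2^{-i}\varepsilon$. ∎

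## 5. Rigidity above the threshold

**Lemma 7.** *Let $M$ be compact and $1-1/k<\gamma<1$. If smooth connections $A_n$ converge in $C^\gamma$ to a smooth connection $A$, then $c_k(A,A_n)\to0$ in the sense of distributions.*

*Proof.* We first prove the Jacobian estimate (compare [BN, Z]). Let $0\le j\le k-1$. Let $u_0,\dots,u_j$ be smooth functions supported in a fixed ball of $\mathbb R^{m+r}$, and let $\nu$ be a constant form of degree $m+r-j$. We claim that
$$\mathcal J(u)=\int u_0\,du_1\wedge\dots\wedge du_j\wedge\nu\quad\text{satisfies}\quad|\mathcal J(u)|\le C\prod_i\|u_i\|_\gamma.\tag{10}$$

By Stokes' theorem $\mathcal J$ is alternating. So for each $i$,
$$|\mathcal J(u)|\le C\|u_i\|_{C^0}\prod_{l\ne i}\|du_l\|_{C^0}.$$
Let $u_i^{(p)}$ be the mollification of $u_i$ at scale $2^{-p}$, for $p\ge0$. Then
$$\|u_i^{(p+1)}-u_i^{(p)}\|_{C^0}\le C2^{-p\gamma}\|u_i\|_\gamma,\qquad\|du_i^{(p)}\|_{C^0}\le C2^{p(1-\gamma)}\|u_i\|_\gamma.$$
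Changing one argument at a time gives
$$|\mathcal J(u^{(p+1)})-\mathcal J(u^{(p)})|\le C\,2^{-p(\gamma-j(1-\gamma))}\prod_i\|u_i\|_\gamma.$$
This is summable in $p$, because $\gamma>j/(j+1)$. Moreover $|\mathcal J(u^{(0)})|\le C\prod_i\|u_i\|_\gamma$ and $\mathcal J(u^{(p)})\to\mathcal J(u)$. This proves (10).

Now put $a=A_n-A$. Pair $\pi_*cs_f(A,A+a)$ with a test form, and localise by a partition of unity on $Y$. We have
$$F_{A+ua}=F_A+u\,d_Aa+\tfrac12u^2[a,a].$$
Hence the pairing is a finite sum of integrals $\mathcal J(u_0,\dots,u_j)$ with $j\le k-1$. In each of them $u_1,\dots,u_j$ are coefficients of $a$, multiplied by a fixed cutoff. The function $u_0$ is a polynomial in the coefficients of $a$, with no constant term and with fixed smooth compactly supported coefficients. By (10), the pairing is $O(\|a\|_\gamma)$ as $\|a\|_\gamma\to0$. ∎

## 6. Proofs of the theorems

**Proof of Theorem B.**

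*Part 1.* Take $T$ from Proposition 6 with $q=q_0$. Let $\mathcal C\subset V_{\ge q_0}$ be nonempty and convex, and choose $\eta$ with $[\eta]\in\mathcal C$. Define
$$H_t(A)=T\big(A,\ \eta-c(A_0,A),\ t\big).$$
This is continuous in $(A,t)$, we have $H_0=\mathrm{id}$, and
$$\mathcal S(H_t(A))=(1-\lambda(t))\,\mathcal S(A)+\lambda(t)[\eta].$$
Thus $H_1$ maps all of $\mathcal A$ into $\mathcal S^{-1}([\eta])$. Since $[\eta]$ can be arbitrary, $\mathcal S$ is surjective.

Every $H_t$ preserves $\mathcal S^{-1}(\mathcal C)$. So the identity of $\mathcal S^{-1}(\mathcal C)$ is homotopic to a map that factors through the affine space $\mathcal A$, and $\mathcal S^{-1}(\mathcal C)$ is contractible.

By (2), $\mathcal A^\sigma$ is the preimage of the convex set $\{v:dv=\sigma-s(A_0)\}$. This gives the last assertion.

*Part 2.* Choose a smooth function $t:Z\to[0,1]$ which is $0$ on $Z_0$ and is $1$ wherever $\eta_z$ is not exact. Put $A'_z=T(A_z,\eta_z,t(z))$. Then
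$$S(A_z,A_z')=\lambda(t(z))[\eta_z]=[\eta_z].$$
The smallness follows from Proposition 6 with $\mathcal K=\{(A_z,\eta_z):z\in Z\}$.

*Part 3.* Let $q=\lceil1/(1-\gamma)\rceil\ge2$. Then $\gamma\le1-1/q$, and
$$k<q\iff k<\tfrac1{1-\gamma}\iff\gamma>1-\tfrac1k.$$

Suppose $\mathcal S_k(A)=v_k$ for $k<q$. Then $v-\mathcal S(A)=[\eta]$ for some $\eta\in W_{\ge q}$. By part 2 there are elements of $\mathcal S^{-1}(v)$ arbitrarily close to $A$ in $C^{1-1/q}$, hence in $C^\gamma$.

Conversely, let $A_n\in\mathcal S^{-1}(v)$ converge to $A$ in $C^\gamma$, and let $k<q$. The forms $c_k(A,A_n)$ all represent $v_k-\mathcal S_k(A)$, and they tend weakly to zero by Lemma 7. So the smooth form $c_k(A,A_1)$ is the weak limit of the exact forms $c_k(A,A_1)-c_k(A,A_n)$. It is therefore $L^2$-orthogonal to all coclosed forms, and hence exact by the Hodge theorem. Thus $\mathcal S_k(A)=v_k$.

Now let $\mathcal A^\sigma$ be nonempty. If $s_k(A)=\sigma_k$ for $k<q$, then $\sigma-s(A)=d\eta$ for some $\eta\in W_{\ge q}$. Part 2 and (2) put $A$ in the closure of $\mathcal A^\sigma$. Conversely, if $A_n\in\mathcal A^\sigma$ converge to $A$ in $C^\gamma$, then for $k<q$
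$$\sigma_k-s_k(A)=d\,c_k(A,A_n)\to0$$
weakly. So $s_k(A)=\sigma_k$. ∎

**Proof of Theorem A.** The caloron correspondence [MS, MV] identifies pairs $(A,\Phi)$ on $P$ with connections $\tilde A$ on $\tilde P\to M\times S^1$ whose pullback to $M\times\{0\}$ is trivial in the canonical framing. Locally $\tilde A=A+\Phi\,d\theta$. For fixed $\Phi$, the connections on $P$ therefore form the space $\mathcal A$ of Case II, with $Y_0=M\times\{0\}$.

By Theorem B, it remains to find one connection $A_0$ with $s_f(A_0,\Phi)=\mathrm{hol}_\Phi^*\tau(f)$ for all $f$. The pullback of the standard connection on the path fibration has this property [MV]. We include the short computation.

In a local trivialisation of $P$, solve $p^{-1}\partial_\theta p=\Phi$ with $p|_{\theta=0}=1$. Then $p(\theta+2\pi)=g\,p(\theta)$, where $g=\mathrm{hol}_\Phi$. Put $\omega=dg\,g^{-1}$. Let $\beta(\theta)$ be a smooth function equal to $0$ near $0$ and to $1$ near $2\pi$. With $d$ the total differential, the formula
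$$\tilde A_0=p^{-1}dp-\beta\,\mathrm{Ad}_{p^{-1}}\omega\qquad(0\le\theta\le2\pi)$$
extends periodically, and it defines a framed connection with Higgs field $\Phi$. Its curvature is
$$\mathrm{Ad}_{p^{-1}}\Big(\beta'\,\omega\wedge d\theta+\tfrac12(\beta^2-\beta)[\omega,\omega]\Big).$$
Hence
$$s_f(A_0,\Phi)=k\int_0^1\Big(\frac{u^2-u}2\Big)^{k-1}du\;\,f\big(\omega,[\omega,\omega]^{k-1}\big)=g^*\tau(f).\qquad∎$$

## 7. Applications

In this section $G$ is compact and connected. We use Case I for $Y=M\times S^1$ and $Y_0=M\times\{0\}$, so both $A$ and $\Phi$ may vary.

Murray and Vozzo asked for the geometric significance of the higher string classes. Theorem B(1) gives one answer immediately.

**Corollary 8.** *All real string classes of $P$ vanish if and only if $P$ has a connection and Higgs field whose string forms all vanish identically. On a closed Riemannian manifold, every $P$ has a connection and Higgs field whose string forms are all harmonic. In each case the space of such pairs is contractible.*

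### Differential characters

We use the following facts from [CS, BB]. There is an exact sequence
$$\Omega^{j-1}(M)/\mathrm{im}\,d\xrightarrow{\ \iota\ }\hat H^j(M;\mathbb Z)\to H^j(M;\mathbb Z)\to0,$$
and integration over $S^1$ commutes with both maps. A class $u\in H^{2k}(BG;\mathbb Z)$ with invariant polynomial $f$ has a Cheeger–Simons refinement $\hat u$, and
$$\hat u(\tilde B)-\hat u(\tilde A)=\iota\big(cs_f(\tilde A,\tilde B)\big).$$
Define $\hat s_u(A,\Phi)=\int_{S^1}\hat u(\tilde A)\in\hat H^{2k-1}(M;\mathbb Z)$.

**Corollary 9.** *Let $u_1,\dots,u_n$ be integral classes of positive even degrees whose invariant polynomials are linearly independent. Let $x_i$ be any differential characters refining the classes $\int_{S^1}u_i(\tilde P)$. Then a single pair $(A,\Phi)$ on $P$ satisfies $\hat s_{u_i}(A,\Phi)=x_i$ for all $i$.*

*In particular, let $\dim M\le15$ and let $u$ generate $H^4(BE_8;\mathbb Z)$. Then every class in $\hat H^3(M;\mathbb Z)$, that is, every gerbe with connection and curving up to equivalence, equals $\hat s_u(A,\Phi)$ for some pair on some $\Omega E_8$-bundle.*

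*Proof.* Start with any pair $(A_0,\Phi_0)$. By exactness, $x_i-\hat s_{u_i}(A_0,\Phi_0)=\iota(\eta_i)$ for some forms $\eta_i$. The polynomials $f_i$ are linearly independent, so there is $\eta\in W_{\ge1}$ with $\eta(f_i)=\eta_i$ for all $i$. Realise $[\eta]$ by Theorem B(1).

We have $\pi_3(E_8)=\mathbb Z$, and all other $\pi_j(E_8)$ with $j\le14$ vanish [BoS]. So $u:BE_8\to K(\mathbb Z,4)$ is $16$-connected. For $\dim M\le15$, every element of
$$H^4(M\times S^1,M\times\{0\};\mathbb Z)\cong H^3(M;\mathbb Z)$$
therefore comes from a framed $E_8$-bundle. Apply the first part to the corresponding $\Omega E_8$-bundle. ∎

### Odd differential K-theory

Let $M$ be closed. We use the following facts from [BS]. There is an exact sequence
$$\Omega^{\mathrm{even}}(M)/\mathrm{im}\,d\xrightarrow{\ a\ }\hat K^{-1}(M)\to K^{-1}(M)\to0,$$
and a similar one for $\hat K^0$. There is an integration map $\hat K^0(M\times S^1)\to\hat K^{-1}(M)$ compatible with these sequences. Changing the connection on a Hermitian bundle changes its class in $\hat K^0$ by $a$ applied to the Chern–Simons form of the Chern character, up to a conventional sign.

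An $\Omega U(n)$-bundle with connection and Higgs field thus defines a class
$$[P,A,\Phi]=\int_{S^1}\big[\tilde P\times_{U(n)}\mathbb C^n,\ \tilde A\big]\in\hat K^{-1}(M).$$
By the clutching construction, its image in $K^{-1}(M)=[M,U]$ is $\pm[\mathrm{hol}_\Phi]$. The model of [S, HMSV] uses such objects stably. The next result says exactly which rank is needed.

**Corollary 10.** *Let $n\ge1$. A class $x\in\hat K^{-1}(M)$ equals $[P,A,\Phi]$ for some $\Omega U(n)$-bundle if and only if its image in $K^{-1}(M)$ comes from a map $M\to U(n)$.*

*In particular, rank one represents every topologically trivial class. For $m\ge1$, rank $\lceil m/2\rceil$ represents every class on every closed $m$-manifold, and no smaller rank does so.*

*Proof.* The image of $[M,U(n)]$ in $K^{-1}(M)$ is a subgroup, so the sign above plays no role. Necessity follows.

For sufficiency, pull back the path fibration of $U(n)$ to obtain $(P,A_0,\Phi_0)$ with the same underlying class as $x$. Then $x-[P,A_0,\Phi_0]=a(\eta)$ for some even form $\eta$. For every $k\ge1$, the polynomial
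$$\mathrm{ch}_k(\xi)=\frac1{k!}\mathrm{tr}\Big(\frac{i\xi}{2\pi}\Big)^k$$
is nonzero on $\mathfrak u(n)$. By Theorem B(1), the string potentials of all the $\mathrm{ch}_k$ can be prescribed independently. So some pair $(A,\Phi)$ on $P$ satisfies $[P,A,\Phi]-[P,A_0,\Phi_0]=a(\eta)$.

The inclusion $U(n)\to U$ is $2n$-connected, so $[M,U(n)]\to K^{-1}(M)$ is onto when $m\le2n$. On the other hand, $\pi_{2n+1}(U(n))$ is finite, while $\pi_{2n+1}(U)=\mathbb Z$. So rank $n$ does not suffice for $S^{2n+1}$ or for $S^{2n+1}\times S^1$. ∎
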